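\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools,amsmath,amssymb}

\title{On Finding \texorpdfstring{$\ell$}{l}-th Smallest Perfect Matchings in Time Polynomial in \texorpdfstring{$\ell$}{l}}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Graph algorithms analysis}
\keywords{Exact Matching, next-to-optimal solutions, linear matroid parity}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\RP}{\textsf{RP}}
\newcommand{\BPP}{\textsf{BPP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\EWPM}{\textrm{EWPM}}
\newcommand{\EM}{\textrm{EM}}
\newcommand{\BCPM}{\textrm{BCPM}}
\newcommand{\SOC}{\textrm{SOC}}
\newcommand{\ECS}{\textrm{ECS}}
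\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\maketitle

\begin{abstract}
Exact-Weight Perfect Matching (\EWPM) asks for a perfect matching of prescribed weight. It is \NP-complete for binary weights and lies in \RP\ for unary weights. El Maalouly, Haslebacher, Taubner, and Wulf showed that the $\ell$ smallest distinct weights of perfect matchings can be found in time $n^{\bigO(\ell)}$, even for binary weights.

Our main result removes $\ell$ from the exponent. We give a randomized algorithm that finds the $\ell$ smallest distinct weights, and a perfect matching for each, in time polynomial in $\ell$ and the input size. It works on general graphs with binary weights. Thus \EWPM\ is tractable whenever polynomially many distinct weights lie below the target, however many lie above it. This includes the theorem of Mulmuley, Vazirani, and Vazirani that unary \EWPM\ is in \RP.

The algorithm inserts the weights one bit at a time and maintains low-order derivatives of a Pfaffian at a random point. Its correctness rests on a dimension count that uses no matching theory. As a second result, we therefore obtain the same guarantee for linear matroid parity over the rationals, also under a constraint in any fixed finite abelian group.
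\end{abstract}

\section{Introduction}
\label{sec:introduction}

Many optimization problems become \NP-hard when we ask for a solution of prescribed weight, and become tractable again when the weights are small. It is natural to ask what exactly has to be small. Is it the size of the numbers, or only the number of different values that solutions can take before the target is reached?

The standard test case is Exact-Weight Perfect Matching (\EWPM): decide whether a weighted graph has a perfect matching of weight exactly $k$. The problem goes back to Papadimitriou and Yannakakis~\cite{PY82}, and its restriction to weights $0$ and $1$ is called Exact Matching (\EM). For binary weights it is \NP-complete, since disjoint four-cycles can encode Subset Sum. For unary weights it is in \RP\ by the work of Mulmuley, Vazirani, and Vazirani~\cite{MVV87}.

El Maalouly, Haslebacher, Taubner, and Wulf~\cite{EHTW25} proposed to measure an instance by the position of its target. Let $k_1<k_2<\cdots$ be the distinct weights of the perfect matchings of a graph. They proved that $k_\ell$ is the minimum weight of a perfect matching through some set of at most $2(\ell-1)$ edges. This gives a deterministic $n^{\bigO(\ell)}$ algorithm for binary weights. They also showed that $2(\ell-1)$ edges may be needed, so enumerating fixed edges cannot remove $\ell$ from the exponent.

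Our main result (Theorem~\ref{thm:main}) is a randomized algorithm that computes $k_1,\dots,k_\ell$, with a perfect matching for each, in time \emph{polynomial in $\ell$ and the input size}. The graph is arbitrary and the weights are encoded in binary. Two classical tractability results are its extreme cases, up to the use of randomness and the degree of the polynomial. For $\ell=1$ the problem is minimum-weight perfect matching~\cite{Edm65}. For unary weights there are only polynomially many values, and we recover that unary \EWPM\ is in \RP.

The result is close to the best one can expect. A running time polynomial in $\log\ell$ would solve Subset Sum and imply $\NP\subseteq\BPP$. A deterministic version would solve \EM\ on general graphs in deterministic polynomial time. That problem remains open, and we do not settle it. The exponent in our running time is an absolute constant, but a very large one, and the algorithm is not practical.

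\subsection{Next-to-Optimal Problems}

Listing the $\ell$ best \emph{solutions} of an optimization problem is classical~\cite{Mur68,Law72}. It does not give the $\ell$ best \emph{values}, because exponentially many solutions may share one value. For distinct values, B\'erczi, Csapl\'ar, and Yamaguchi~\cite{BCY26} recently extended the edge-fixing theorem of~\cite{EHTW25} to $b$-factors and arborescences, again with exponent linear in $\ell$. To our knowledge, no bound better than $n^{\bigO(\ell)}$ has been published for general graphs with binary weights, even with randomization.

The algebraic method encodes the weights of perfect matchings as the exponents of a univariate polynomial. If the total number of distinct weights is small, then sparse interpolation~\cite{GS09} finds them all. In our setting only the beginning of the polynomial is sparse. Reducing exponents modulo a small prime mixes this beginning with the exponentially many later terms, and rounding the weights merges values that have to be told apart.

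\subsection{Related Matroid and Cycle Problems}

Our proof applies to every multilinear polynomial whose restrictions to a constant number of variables depend on few parameters (Theorem~\ref{thm:general}). This covers linear matroid parity, a common generalization of matching and linear matroid intersection. For that problem, Camerini, Galbiati, and Maffioli~\cite{CGM92} solved the exact version in randomized pseudopolynomial time, and Iwata and Kobayashi~\cite{IK22} solved the case $\ell=1$ in deterministic polynomial time. Over the rationals, we find the $\ell$ smallest distinct weights in randomized polynomial time, also when solutions must have a prescribed label in a fixed finite abelian group (Theorem~\ref{thm:parity}).

The smallest nontrivial group already covers two problems discussed in~\cite{EHTW25}. These are Bounded Correct-Parity Perfect Matching~\cite{ESW23} and Shortest Odd Cycle in conservative graphs~\cite{GK18,SS25}. Whether they are in \RP\ for binary weights was left open there. It follows from our theorem that they are.

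\subsection{Further Related Work}

\begin{itemize}
\item There has been recent progress on derandomizing \EM. Du~\cite{Du26} announced a polynomial-time algorithm for bipartite graphs. Goel~\cite{Goe26} derived a $2^{n^{o(1)}}$ algorithm for general graphs from newly announced lower bounds for the permanent. These results concern small weights, and we use neither.

\item Aravind et al.~\cite{ACG26} reconstruct read-once determinants from low-order principal minors after a random shift. This is the closest earlier idea that we know of. We need a statement of this kind for Pfaffians whose coefficients are known only up to a truncation, and we prove it by a different method.

\item Several of our ingredients are standard. They are bit scaling~\cite{Gab85}, random evaluation of the Tutte matrix~\cite{Lov79}, and initial forms as used in tropical geometry~\cite{MS15}. The matrix pencil in Lemma~\ref{lem:decode} comes from Jennrich's tensor decomposition algorithm, see~\cite{LRA93}. The selection rule in that lemma resembles the one-inclusion graph predictor of learning theory~\cite{HLW94}.
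\end{itemize}

\subsection{Outline}

Section~\ref{sec:preliminaries} collects the facts that we use. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:related} presents the consequences for matroid and cycle problems, whose proofs are in Appendix~\ref{app:related}.

\section{Preliminaries}
\label{sec:preliminaries}

We write $[m]=\{1,\dots,m\}$, and $\N$ includes $0$. For $M\subseteq[m]$ we put $w(M)=\sum_{e\in M}w_e$ and $x^M=\prod_{e\in M}x_e$. All numbers are encoded in binary. A polynomial in the variable $z$ is stored as the list of its nonzero terms, so its degree may be exponential in its size.

\subsection{Multilinear Polynomials and Shifts}

Let $P=\sum_{M\subseteq[m]}\alpha_Mx^M$ be a multilinear polynomial. Its \emph{set of weights} with respect to $w\in\N^m$ is
\[
W(P,w)=\{w(M):\alpha_M\neq0\}.
\]
We will use the Schwartz--Zippel lemma~\cite{Sch80,Zip79}: a nonzero polynomial of degree at most $\Delta$ vanishes at a uniformly random point of $[R]^m$ with probability at most $\Delta/R$.

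Throughout, $c=2s+1\geq3$ is an odd constant and $N=2^s$. Let $\Lambda$ be the complex vector space of multilinear polynomials in $y_1,\dots,y_c$. Its $2^c$ \emph{coordinates} are the coefficients, and the coefficient of $y_1\cdots y_c$ is the \emph{top coefficient}. Note that $cN\leq2^c$. For $a\in\C^c$, the \emph{shift} $\tau_a$ is the linear automorphism of $\Lambda$ given by $(\tau_aF)(y)=F(y+a)$. We have $\tau_a\tau_b=\tau_{a+b}$.

\begin{definition}[Restriction]
A restriction of $P$ is an element of $\Lambda$ obtained as follows. Choose distinct $e_1,\dots,e_c\in[m]$, substitute $x_{e_i}=\beta_iy_i+\beta'_i$ with arbitrary $\beta_i,\beta'_i\in\C$, and substitute arbitrary complex numbers for all other variables.
\end{definition}

\subsection{Perfect Matchings and Pfaffians}

The Pfaffian of a skew-symmetric matrix of even order is an integer polynomial in its entries and satisfies $\Pf(A)^2=\det A$. It can be computed in polynomial time for integer matrices~\cite{MSV04}. A \emph{read-once Pfaffian} is a polynomial
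\[
\Pf\Bigl(A_0+\sum_{e\in[m]}x_e\,(f_eg_e^{\top}-g_ef_e^{\top})\Bigr),
\]
where $A_0$ is a complex skew-symmetric matrix of even order and $f_e,g_e$ are complex vectors. Such a polynomial is multilinear.

Let $G$ be a graph with an even number of vertices and edge set $[m]$. Take $A_0=0$, and let $f_e$ and $g_e$ be the unit vectors of the two ends of $e$. This gives the Tutte matrix, whose Pfaffian is $P_G=\sum_M\pm x^M$, summed over the perfect matchings of $G$~\cite{Lov79}. Hence $W(P_G,w)$ is the set of weights of perfect matchings.

\subsection{Constructible Sets}

A subset of $\C^p$ is \emph{constructible} if it is defined by a Boolean combination of polynomial equations with integer coefficients. We need two textbook facts, see e.g.~\cite{Mar02}.
\begin{itemize}
\item \emph{Quantifier elimination.} A set defined from constructible sets by Boolean operations and quantifiers over $\C$ is constructible.
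\item \emph{Dimension.} Let $Z\subseteq\C^p$ be the zero set of polynomials with coefficients in a subfield $K$. If every $d\leq p$ of the coordinates satisfy some nonzero polynomial equation on $Z$, then $\dim Z<d$. The coordinates of any point of $Z$ generate a field of transcendence degree at most $\dim Z$ over $K$.
\end{itemize}
Call a subset of $\C^c$ \emph{large} if it contains $\{a:h(a)\neq0\}$ for some nonzero complex polynomial $h$.

\begin{lemma}
\label{lem:large}
Let $X\subseteq\C^p\times\C^c$ be constructible, and write $X_\rho=\{a:(\rho,a)\in X\}$. The set of all $\rho$ for which $X_\rho$ is large is constructible. Moreover, there is a constant $\Delta_0$ such that every $X_\rho$ that is not large lies in the zero set of a nonzero polynomial of degree at most $\Delta_0$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_t$ be the polynomials in a definition of $X$. Fix $\rho$, and let $h$ be the product of those $f_i(\rho,\cdot)$ that are not the zero polynomial. On $\{h\neq0\}$, the equation $f_i(\rho,a)=0$ holds if and only if all coefficients of $f_i(\rho,\cdot)$ vanish. Hence $X_\rho$ either contains $\{h\neq0\}$ or is disjoint from it, and a constructible condition on $\rho$ tells which. In the second case $X_\rho$ is not large, since any two large sets intersect. The degree of $h$ is at most $\sum_i\deg f_i$.
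\end{proof}

\section{\texorpdfstring{$\ell$}{l}-th Smallest Perfect Matchings}
\label{sec:main}

Following~\cite{EHTW25}, a perfect matching is \emph{$\ell$-th smallest} if exactly $\ell-1$ distinct weights of perfect matchings are smaller than its own.

\begin{theorem}[$\ell$-th Smallest PM in General Graphs]
\label{thm:main}
There is a randomized algorithm that takes a graph $G=(V,E)$, weights $w:E\to\Z$ in binary, and an integer $\ell\geq1$, and runs in time polynomial in $\ell$ and the size of $(G,w)$. With probability at least $3/4$, it returns the $\ell$ smallest distinct weights of perfect matchings of $G$ (all of them if there are fewer), together with a perfect matching of each weight.
\end{theorem}

We first describe the idea. We want the lowest terms of $P_G(z^{w_1}\xi_1,\dots,z^{w_m}\xi_m)$ for a random point $\xi$. We start with all weights equal to zero and raise them to $w$, one bit of one edge at a time. At every moment only few exponents lie below a suitable threshold $\theta$, so we can store all terms below it.

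To raise the weight of an edge, we need the partial derivative with respect to that edge. To keep the derivatives up to date, we need second derivatives, and so on. The main point is that this regress stops at order $10$. A restriction of $P_G$ to $11$ variables has $2048$ coefficients, but it depends on only $232$ parameters. We show that, after a random shift, its top coefficient modulo $z^\theta$ can be computed from the other coefficients modulo $z^\theta$. No precision is lost in this step.

The following definition isolates the only property of $P_G$ that we use.

\begin{definition}[Template]
A template of order $c$ is a family $\Phi=(\Phi_I)$ of nonzero integer polynomials in the coordinates of $\Lambda$. It has one member for every set $I$ of $cN$ coordinates, and $\Phi_I$ involves only the coordinates in $I$. A multilinear polynomial $P$ \emph{fits} $\Phi$ if every restriction of $P$ is a zero of every $\Phi_I$.
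\end{definition}

\begin{theorem}[$\ell$ Smallest Weights of a Polynomial]
\label{thm:general}
For every template $\Phi$ there is a randomized algorithm with the following behaviour. It receives $w\in\N^m$, integers $\ell,B\geq1$, and an oracle that evaluates a multilinear polynomial $P\in\Z[x_1,\dots,x_m]$ at integer points. Suppose that $P$ fits $\Phi$ and has coefficients of absolute value at most $2^B$. Then, with probability at least $3/4$, the algorithm returns the $\ell$ smallest elements of $W(P,w)$ (all of them if there are fewer) and a monomial of $P$ for each. Its running time is polynomial in $m$, $B$, $\ell$, and the encoding length of $w$.
\end{theorem}

\begin{lemma}
\label{lem:fit}
For every $q\geq1$ there is a template that is fitted by all complex linear combinations of $q$ read-once Pfaffians. For $q=1$ there is one of order $11$.
\end{lemma}
\begin{proof}
Choose an odd $c$ with $cN>q(1+c(2c-1))$. For $q=1$ and $c=11$, this reads $352>232$. Let $J(y)$ be the block-diagonal matrix with the $c$ blocks $\left(\begin{smallmatrix}0&y_i\\-y_i&0\end{smallmatrix}\right)$. For a skew-symmetric $2c\times2c$ matrix $C$, put
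\[
Q(y,C)=\Pf\begin{pmatrix}J(y)&\mathrm{Id}\\-\mathrm{Id}&C\end{pmatrix}.
\]
This is an integer polynomial that is multilinear in $y$, and $Q(y,C)^2=\det(\mathrm{Id}+J(y)C)$.

A restriction of a read-once Pfaffian has the form $F=\Pf(A+UJ(y)U^{\top})$, where $A$ is a constant skew-symmetric matrix and $U$ is a constant matrix with $2c$ columns. Suppose that $A$ is invertible, and let $C=U^{\top}A^{-1}U$. Then
\[
F^2=\det(A)\det(\mathrm{Id}+J(y)C)=\Pf(A)^2\,Q(y,C)^2,
\]
so $F=\lambda Q(y,C)$ for a constant $\lambda$.

The coefficients of $\sum_{j=1}^q\lambda_jQ(y,C_j)$ are integer polynomials in $q(1+c(2c-1))<cN$ parameters. Any $cN$ of them are therefore algebraically dependent over $\Q$. Let $\Phi_I$ be a nonzero integer relation among those in $I$. It vanishes on a restriction of a linear combination whenever the $q$ matrices $A$ are invertible. Invertible matrices are dense among the skew-symmetric matrices of even order, so by continuity it vanishes on all restrictions.
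\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|V|$ is even. Adding a constant to all edge weights changes the weight of every perfect matching by the same amount, so we may also assume $w\geq0$. By Lemma~\ref{lem:fit}, the polynomial $P_G$ fits a fixed template. Its coefficients are $0$ or $\pm1$, and it can be evaluated in polynomial time. Now apply Theorem~\ref{thm:general}.
\end{proof}

It remains to prove Theorem~\ref{thm:general}. We fix a template $\Phi$ of order $c$. All constants below depend only on $\Phi$.

\subsection{Recovering an Erased Coefficient}

We begin with a statement that involves no weights. Fix constants $r$ and $d$. Call $Z\subseteq\Lambda$ \emph{thin} if $\dim Z<cN$ and $Z$ is the common zero set of $r$ complex polynomials of degree at most $d$. A \emph{description} of $Z$ is the list of coefficients of such polynomials.

\begin{lemma}
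\label{lem:decode}
There are a constant $\Delta$ and a deterministic polynomial-time algorithm \textsc{Decode} with the following property. For every thin set $Z$ and every $F\in Z$, there is a nonzero polynomial $h$ on $\C^c$ of degree at most $\Delta$ such that the following holds whenever $h(a)\neq0$ and $\tau_aF$ has rational coefficients. Given any rational description of $\tau_aZ$ and all coefficients of $\tau_aF$ except the top one, \textsc{Decode} returns the top coefficient of $\tau_aF$.
\end{lemma}
\begin{proof}
Let $\pi_a=\prod_{i=1}^c(y_i-a_i)$. Then $\tau_b\pi_a=\pi_{a-b}$ and $\pi_0=y_1\cdots y_c$. Knowing $\tau_aF$ except for its top coefficient thus means knowing the line $\tau_a(F+\C\pi_a)$. This line may meet $\tau_aZ$ in several points, or even lie inside it. We therefore need a rule for selecting a point.

Put $Y_0=Z$, and for $0\leq j<N$ and $F'\in\Lambda$ define
\begin{align*}
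D_j(F')&=\{a\in\C^c:F'+\lambda\pi_a\in Y_j\text{ for some }\lambda\neq0\},\\
Y_{j+1}&=\{F'\in\Lambda:D_j(F')\text{ is large}\}.
\end{align*}
The rule is: \emph{take the largest $j<N$ for which the given line meets $Y_j$, and select the point of intersection if it is unique.}

\proofsubparagraph{Step 1: The construction is uniform and commutes with shifts.}
Regard the description $\rho$ of $Z$ as a list of variables, with no condition on the dimension. By induction, using quantifier elimination and Lemma~\ref{lem:large}, the sets $\{(\rho,F'):F'\in Y_j\}$ and $\{(\rho,F',a):a\in D_j(F')\}$ are constructible. Hence there is a constant $\Delta_0$ such that each $D_j(F')$ is either large or contained in the zero set of a nonzero polynomial of degree at most $\Delta_0$.

The sets $Y_j$ depend only on $Z$, not on its description. Replacing $Z$ by $\tau_bZ$ replaces each $Y_j$ by $\tau_bY_j$. This also follows by induction, since the new set $D_j(\tau_bF')$ is the old set $D_j(F')$ translated by $-b$.

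\proofsubparagraph{Step 2: If $Z$ is thin, then $Y_N$ is empty.}
Suppose that $F_0\in Y_N$. Let $K$ be the field generated by a description of $Z$ and the coefficients of $F_0$. For $i=1,\dots,N$, the set $D_{N-i}(F_{i-1})$ is large, so we can choose $a^{(i)}$ in it and $\lambda_i\neq0$ with
\[
F_i=F_{i-1}+\lambda_i\pi_{a^{(i)}}\in Y_{N-i}.
\]
The field $\C$ has infinite transcendence degree over each finitely generated subfield. We can therefore make these choices so that the $cN$ numbers $a^{(i)}_j$ are algebraically independent over $K$. Let $K'$ be the field generated over $K$ by the coefficients of $F_N$. It contains the coefficients of
\[
F_N-F_0=\sum_{i=1}^N\lambda_i\pi_{a^{(i)}}.
\]

Fix $j\in[c]$, and split the other $2s$ indices into two sets $S_1,S_2$ of size $s$. Put $y_j=t$. Arrange the coefficients of $F_N-F_0$ in an $N\times N$ matrix $\Omega(t)$, with rows indexed by the monomials in the variables of $S_1$ and columns by those of $S_2$. Then
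\[
\Omega(t)=L_1\,\operatorname{diag}\bigl(\lambda_i(t-a^{(i)}_j)\bigr)_{i\in[N]}\,L_2^{\top},
\]
where column $i$ of $L_\nu$ is the coefficient vector of $\prod_{k\in S_\nu}(y_k-a^{(i)}_k)$. The determinant of $L_\nu$ is an integer polynomial in the numbers $a^{(i)}_k$. It is not the zero polynomial, because the $N$ products $\prod_{k\in S_\nu}(y_k-\sigma_k)$ with $\sigma\in\{0,1\}^{S_\nu}$ are linearly independent. By algebraic independence, $L_1$ and $L_2$ are invertible.

Hence $\det\Omega(t)\in K'[t]$ is nonzero and has the roots $a^{(1)}_j,\dots,a^{(N)}_j$. As $j$ was arbitrary, all $cN$ numbers $a^{(i)}_j$ are algebraic over $K'$. So $K'$ has transcendence degree at least $cN$ over $K$. This contradicts $F_N\in Y_0=Z$ and $\dim Z<cN$.

\proofsubparagraph{Step 3: The rule is correct.}
Let $F\in Z$, and let $j<N$ be the largest index with $F\in Y_j$. For $j\leq i<N$ we have $F\notin Y_{i+1}$, where the case $i=N-1$ is Step~2. Thus none of $D_j(F),\dots,D_{N-1}(F)$ is large. By Step~1, they all lie in the zero set of one nonzero polynomial $h$ of degree at most $\Delta=N\Delta_0$.

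If $h(a)\neq0$, then no point $F+\lambda\pi_a$ with $\lambda\neq0$ lies in $Y_j\cup\dots\cup Y_{N-1}$. So the rule, applied to $Z$ and the line $F+\C\pi_a$, selects $F$. By Step~1, the rule applied to $\tau_aZ$ and the line $\tau_a(F+\C\pi_a)$ selects $\tau_aF$.

\proofsubparagraph{Step 4: The rule can be evaluated in polynomial time.}
Consider the statement that the rule selects the point with top coefficient $\lambda$. By Step~1 and quantifier elimination, it is equivalent to a fixed Boolean combination of integer polynomial equations in the description, the given coefficients, and $\lambda$. We build this formula into the algorithm.

Substituting the rational input leaves a constant number of univariate polynomials in $\lambda$, of constant degree. Outside the roots of the nonzero ones, the formula has a constant truth value. At most one $\lambda$ satisfies the formula, so such a $\lambda$ is one of these roots. \textsc{Decode} computes all rational roots in polynomial time~\cite{LLL82}, tests each of them, and returns the one that passes, or $0$ if none does.
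\end{proof}

\subsection{Equations for One Power of \texorpdfstring{$z$}{z}}

We will apply Lemma~\ref{lem:decode} to the coefficients of a polynomial $H=\sum_vH_vz^v\in\Lambda[z]$, one after the other. For this we need a thin set that contains $H_v$ and is computable from the earlier terms $H_{<v}=\sum_{i<v}H_iz^i$.

Let $A\in\Lambda[z]$ and $v\in\N$. For each member $\Phi_I$ of the template, consider
\[
\Psi_I(b,F,z)=\Phi_I\bigl(\tau_b(A(z)+z^vF)\bigr)
\]
as a polynomial in $b\in\C^c$, the coordinates of $F\in\Lambda$, and $z$. Setting $b=0$ and $z=1$ shows that it is nonzero. Let $\psi_I(b,F)$ be the coefficient of the lowest power of $z$ that occurs in it, and define
\[
Z(A,v)=\{F\in\Lambda:\psi_I(b,F)=0\text{ for all }I\text{ and all }b\in\C^c\}.
\]

\begin{lemma}
\label{lem:equations}
For suitable constants $r$ and $d$, the following statements hold.
\begin{enumerate}
\item The set $Z(A,v)$ is thin. If $A$ has integer coefficients, then an integer description of $Z(A,v)$ can be computed from $A$ and $v$ in polynomial time.
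\item We have $Z(\tau_aA,v)=\tau_aZ(A,v)$ for all $a\in\C^c$.
\item If $H\in\Lambda[z]$ satisfies $\Phi_I(\tau_bH(z))=0$ for all $I$, $b$, and $z$, then $H_v\in Z(H_{<v},v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) View each $\psi_I$ as a polynomial in $b$. Its coefficients are polynomials in $F$, and together they define $Z(A,v)$. Their number and their degrees are bounded by constants $r$ and $d$, and we pad the list with zero polynomials if necessary. To compute them, we expand $\Psi_I$. This is a fixed polynomial in $b$, $F$, $z^v$, and the coordinates of $A(z)$. The expansion thus takes a constant number of additions and multiplications of polynomials given by their lists of terms, which needs polynomial time.

For the dimension, choose $b$ such that no $\psi_I(b,\cdot)$ is the zero polynomial. We have $\Psi_I(b,F,z)=\Phi_I(\tau_bA(z)+z^v\tau_bF)$. So $\psi_I(b,F)$ is a nonzero polynomial in those coordinates of $\tau_bF$ that belong to $I$. Hence any $cN$ coordinates satisfy a nonzero equation on $\tau_bZ(A,v)$, and $\dim Z(A,v)<cN$.

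(2) Let $\Psi'_I$ and $\psi'_I$ be the polynomials for $\tau_aA$. Then $\Psi'_I(b,\tau_aF,z)=\Psi_I(a+b,F,z)$. This is an invertible change of variables that does not involve $z$. Therefore $\psi'_I(b,\tau_aF)=\psi_I(a+b,F)$, and the claim follows.

(3) Take $A=H_{<v}$, and write $\Psi_I=z^\mu(\psi_I+z\chi)$ with a polynomial $\chi$. Substitute $F=H_v+zH_{v+1}+z^2H_{v+2}+\cdots$. The result is $\Phi_I(\tau_bH(z))$, which is the zero polynomial in $b$ and $z$. Dividing by $z^\mu$ and setting $z=0$ gives $\psi_I(b,H_v)=0$ for all $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Write $P=\sum_M\alpha_Mx^M$ and $W=W(P,w)$. If $m<c$, we interpolate $P$ directly, so assume $m\geq c$. Let $L\geq1$ be the least integer with $w_e<2^L$ for all $e$.

We define a sequence of weight vectors $u$, called \emph{stages}. The first stage is $u=0$. In phase $j=L-1,\dots,0$, we go through the indices $e$ for which bit $j$ of $w_e$ is one, and we increase $u_e$ by $2^j$. Each such step produces a new stage. There are at most $mL+1$ stages, and the last one is $w$.

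\begin{lemma}
\label{lem:few}
Let $\theta\in\N$. If at most $\ell$ elements of $W$ are smaller than $\theta$, then for every stage $u$, at most $2m(\ell+1)$ elements of $W(P,u)$ are smaller than $\theta$.
\end{lemma}
\begin{proof}
This is clear for the first stage, so let $u$ be produced in phase $j$. Every $u_e$ is a multiple of $2^j$, and $0\leq w_e-u_e<2^{j+1}$. Let $\alpha_M\neq0$ and $u(M)<\theta$, and put $\kappa=\min\{w(M),\theta\}$. Then
\[
\kappa-2m\cdot2^j<u(M)\leq\kappa.
\]
There are at most $\ell+1$ possible values of $\kappa$. For each of them, this interval contains $2m$ multiples of $2^j$.
\end{proof}

In particular, all matchings or monomials of weight at least $\theta$ together contribute at most $2m$ values below $\theta$ at any stage, however many distinct weights they have.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $\xi\in[R]^m$ uniformly at random, for an integer $R$ fixed below. For a stage $u$ and $S\subseteq[m]$, define
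\[
p^u_S(z)=\sum_{M\supseteq S}\alpha_M\,\xi^{M\setminus S}z^{u(M)}.
\]
These are the Taylor coefficients of $P^u=P(z^{u_1}x_1,\dots,z^{u_m}x_m)$ at $x=\xi$. All their exponents lie in $W(P,u)$, and all their coefficients are integers of absolute value at most $2^{B+m}R^m$.

For a set $T=\{e_1<\dots<e_c\}\subseteq[m]$, let $H^{u,T}\in\Lambda[z]$ arise from $P^u$ by substituting $x_{e_i}=y_i$, and $x_e=\xi_e$ for $e\notin T$. It does not depend on $\xi_T=(\xi_{e_1},\dots,\xi_{e_c})$. If we identify $T$ with $[c]$, then
\begin{equation}
\label{eq:taylor}
\tau_{\xi_T}H^{u,T}=\sum_{S\subseteq T}p^u_S(z)\,y^S.
\end{equation}
For all $b\in\C^c$ and $z\in\C$, the polynomial $\tau_bH^{u,T}(z)$ is a restriction of $P$. Since $P$ fits $\Phi$, Lemma~\ref{lem:equations} shows that $H^{u,T}_v$ lies in the thin set $Z(H^{u,T}_{<v},v)$ for every $v$. Let $h_{u,T,v}$ be the polynomial that Lemma~\ref{lem:decode} provides for this set and this point.

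\proofsubparagraph{Good points.}
Call $\xi$ \emph{good} if the following conditions hold for every stage $u$ and every $v\in W(P,u)$.
\begin{enumerate}[(a)]
\item The coefficient of $z^v$ in $p^u_\emptyset$ is nonzero.
\item We have $h_{u,T,v}(\xi_T)\neq0$ for every $T$ of size $c$.
\end{enumerate}
The coefficient in (a) is a nonzero polynomial in $\xi$ of degree at most $m$. In (b), the polynomial $h_{u,T,v}$ depends only on the entries of $\xi$ outside $T$, so we may condition on those. Each $W(P,u)$ has at most $m2^L$ elements. By the Schwartz--Zippel lemma, $\xi$ fails to be good with probability at most
\[
(mL+1)\,m2^L\,(m+\Delta m^c)/R.
\]
We choose $R$, with polynomially many bits, so that this is at most $\varepsilon=1/(4(m\ell+1))$. From now on we assume that $\xi$ is good. To bound the running time for all $\xi$, we stop any run that exceeds the time bound for good points.

\proofsubparagraph{The table.}
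Fix a threshold $\theta\in\N$. We describe a subroutine that returns $W\cap[0,\theta)$ if this set has at most $\ell$ elements, and reports \textsc{many} otherwise. It runs through the stages and maintains a table of the polynomials
\[
p^u_S\bmod z^\theta\qquad\text{for all }S\subseteq[m]\text{ with }|S|\leq c-1.
\]
At the first stage, $p^0_S$ is the constant $\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}P(\xi+\mathbf{1}_{S'})$, which we obtain from the oracle.

By (a), the exponents of the table entry for $S=\emptyset$ are exactly the elements of $W(P,u)$ below $\theta$. If there are ever more than $2m(\ell+1)$ of them, we report \textsc{many}. This is correct by Lemma~\ref{lem:few}. Otherwise all table entries have at most $2m(\ell+1)$ terms.

\proofsubparagraph{Derivatives of order $c$.}
Let $|T|=c$. We show how to compute $p^u_T\bmod z^\theta$ from the table. Write $H=H^{u,T}$ and $a=\xi_T$. Only exponents $v\in W(P,u)$ with $v<\theta$ can occur. We know these exponents, and we treat them in increasing order.

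When we reach $v$, we know $p^u_T\bmod z^v$. By~\eqref{eq:taylor}, we then know $\tau_aH_{<v}$ completely, and we know $\tau_aH_v$ except for its top coefficient. Using Lemma~\ref{lem:equations}, we compute a description of
\[
Z(\tau_aH_{<v},v)=\tau_aZ(H_{<v},v).
\]
By (b) and Lemma~\ref{lem:decode}, \textsc{Decode} returns the top coefficient of $\tau_aH_v$. This is the coefficient of $z^v$ in $p^u_T$.

\proofsubparagraph{The next stage.}
Suppose that $u'$ arises from $u$ by adding $\delta$ to $u_e$. This multiplies the term of each $M\ni e$ by $z^\delta$, and so
\[
p^{u'}_S=\begin{cases}
z^\delta\,p^u_S&\text{if }e\in S,\\
p^u_S+(z^\delta-1)\,\xi_e\,p^u_{S\cup\{e\}}&\text{if }e\notin S.
\end{cases}
\]
These identities remain valid modulo $z^\theta$. For $|S|\leq c-1$, each polynomial on the right is either in the table or of the kind just computed. Thus we can update the table. At the last stage $u=w$, we read off $W\cap[0,\theta)$ from the entry for $S=\emptyset$, and report \textsc{many} if it has more than $\ell$ elements.

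There are at most $mL$ updates, and each makes $\bigO(m^c\ell)$ calls to \textsc{Decode}. Every stored number is an exponent below $\theta$ or a true coefficient of some $p^u_S$. Hence bit lengths do not accumulate, and the subroutine takes polynomial time for $\theta\leq m2^L$.

\proofsubparagraph{Weights and monomials.}
Whether $\xi$ is good does not depend on $\theta$. By binary search, we find the largest $\theta\leq m2^L$ for which the subroutine does not report \textsc{many}. For this $\theta$, it returns the $\min\{\ell,|W|\}$ smallest elements of $W$.

To find a monomial of one of these weights $k$, we go through the variables and set each to zero if $k$ remains a weight of the resulting polynomial. That polynomial still fits $\Phi$, and its weights form a subset of $W$. So if $k$ is one of its weights, then $k$ is among its $\ell$ smallest. We test this by running the above procedure with a fresh random point. At the end, some monomial of weight $k$ uses only variables that were kept. It uses all of them, since an unused variable would have been set to zero. In total we choose at most $m\ell+1$ random points, and all are good with probability at least $3/4$.
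\end{proof}

\section{Related Matroid and Cycle Problems}
\label{sec:related}

An instance of \emph{linear matroid parity} over $\Q$ consists of $m$ pairs of vectors $f_e,g_e\in\Z^{2n}$. A \emph{parity base} is a set $M\subseteq[m]$ of $n$ pairs whose $2n$ vectors are linearly independent. Perfect matchings are the special case in which all vectors are unit vectors.

\begin{theorem}[Parity Bases with a Group Constraint]
\label{thm:parity}
Fix a finite abelian group $\Gamma$. There is a randomized algorithm that takes an instance of linear matroid parity over $\Q$, weights $w\in\Z^m$ in binary, labels $\gamma_1,\dots,\gamma_m\in\Gamma$, a target $\gamma\in\Gamma$, and an integer $\ell\geq1$. It runs in time polynomial in $\ell$ and the size of the remaining input. With probability at least $3/4$, it returns the $\ell$ smallest distinct weights of parity bases $M$ with $\sum_{e\in M}\gamma_e=\gamma$ (all of them if there are fewer), together with such a base for each weight.
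\end{theorem}

The reason is that the bases with a given label are the monomials of a linear combination of $|\Gamma|$ read-once Pfaffians. This multiplies the number of parameters of a restriction by $|\Gamma|$, and a slightly larger $c$ compensates for it.

We now turn to the problems studied in~\cite{EHTW25}. Bounded Correct-Parity Perfect Matching (\BCPM) asks for a perfect matching whose weight is at most $k$ and has the parity of $k$. The other two problems concern undirected graphs with conservative weights, that is, without negative cycles. Shortest Odd Cycle (\SOC) asks for a cycle whose weight is odd and at most $k$. Exact Cycle Sum (\ECS) asks for a set of vertex-disjoint cycles of total weight exactly $k$.

\begin{corollary}
\label{cor:cycles}
Let the weights be encoded in binary.
\begin{enumerate}
\item Suppose we are given $\ell$ such that perfect matchings (respectively, sets of vertex-disjoint cycles) take at most $\ell$ distinct weights up to $k$. Then \EWPM\ (respectively, \ECS) can be solved with one-sided error in time polynomial in $\ell$ and the input size.
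\item \BCPM\ and \SOC\ are in \RP.
\end{enumerate}
\end{corollary}

\section{Final Remarks}
\label{sec:final}

We have shown that, for randomized algorithms, the size of the weights is not what makes \EWPM\ hard. An instance is tractable as soon as few distinct weights lie below its target. Negating the weights gives the same conclusion when few lie above it.

Three questions remain. First, the exponent of our algorithm depends on the degrees of the polynomials in the template. An explicit formula for the missing derivative might give a reasonable exponent. Second, a deterministic version of Theorem~\ref{thm:main} would put \EM\ in \textsf{P}, and we do not know whether the converse holds. Third, our running time is polynomial only for a fixed group, because the order of the template grows with $|\Gamma|$. A bound polynomial in $|\Gamma|$ would find a minimum-weight perfect matching with exactly $k$ red edges, for binary weights, in randomized polynomial time.

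\appendix

\section{Proofs of Section~\ref{sec:related}}
\label{app:related}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
All parity bases have $n$ elements, so we may assume $w\geq0$. We use the standard expansion (see~\cite{Lov79,CGM92})
\[
P(x)=\Pf\Bigl(\sum_{e}x_e(f_eg_e^{\top}-g_ef_e^{\top})\Bigr)=\sum_{|M|=n}\det\bigl(f_e,g_e:e\in M\bigr)\,x^M.
\]
The monomials of $P$ are exactly the parity bases. By Hadamard's inequality, the coefficients have polynomial bit length. Let $P_\gamma\in\Z[x]$ consist of the terms with $\sum_{e\in M}\gamma_e=\gamma$. Summing over the characters $\chi$ of $\Gamma$, we have
\[
P_\gamma(x)=\frac1{|\Gamma|}\sum_\chi\overline{\chi(\gamma)}\;P\bigl(\chi(\gamma_1)x_1,\dots,\chi(\gamma_m)x_m\bigr).
\]
So $P_\gamma$ is a linear combination of $|\Gamma|$ read-once Pfaffians. By Lemma~\ref{lem:fit}, it fits a template that depends only on $|\Gamma|$.

It remains to evaluate $P_\gamma$ at an integer point $\xi$. Write $\Gamma=\Z_{q_1}\times\dots\times\Z_{q_h}$, and represent each $\gamma_e$ by integers $0\leq\gamma_{e,i}<q_i$. Substituting $x_e=\xi_e\prod_it_i^{\gamma_{e,i}}$ into $P$ gives a polynomial of degree $\bigO(n)$ in a constant number of variables. We compute it by interpolation and add up the coefficients whose exponent vector represents $\gamma$. The sum is $P_\gamma(\xi)$. Theorem~\ref{thm:general}, applied to $P_\gamma$, completes the proof.
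\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
We use two results from~\cite[Section~4]{EHTW25}. First, from a graph with conservative weights one can construct, in polynomial time, a weighted graph whose perfect matchings take exactly the same weights as the sets of vertex-disjoint cycles of the first graph. Second, \SOC\ reduces to \BCPM\ by a polynomial-time many-one reduction.

For \EWPM, run the algorithm of Theorem~\ref{thm:main}, and accept if one of the returned edge sets is a perfect matching of weight $k$. We never accept a NO-instance. In a YES-instance, $k$ is among the $\ell$ smallest weights, so we accept with probability at least $3/4$. The statement for \ECS\ follows from the first result above.

For \BCPM, we may assume that the number of vertices is even. Apply Theorem~\ref{thm:parity} to the perfect matchings of the graph, with $\Gamma=\Z_2$, labels $\gamma_e=w_e\bmod2$, target $\gamma=k\bmod2$, and $\ell=1$. Accept if the returned set is a perfect matching whose weight is at most $k$ and has the parity of $k$. This shows that \BCPM\ is in \RP. By the second result above, so is \SOC.
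\end{proof}

\end{document}
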